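# Tree modules of isotropic roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an indecomposable quiver representation is a tree module whenever the maps from its inverse Auslander–Reiten translate act nilpotently on it. Using deformed preprojective algebras, we deduce that every isotropic root of a quiver without oriented cycles, Schurian or not, has more than one indecomposable tree module. For indivisible isotropic roots, all indecomposables outside a family parametrised by a subset of the projective line are tree modules. This gives Kinser's inequality for these roots up to an error of two.

## 1 Introduction

A representation of a quiver is a *tree module* if its coefficient quiver in a suitable basis is a tree. Ringel proved that exceptional representations are tree modules [Ri1]. He asked whether every root has an indecomposable tree module, and every imaginary root more than one [Ri2, Problem 9]. Kinser [Ki] asked, more precisely, whether the number $t_\alpha$ of isomorphism classes of indecomposable tree modules of dimension $\alpha$ is at least $A_\alpha(1)$, where $A_\alpha$ is the Kac polynomial.

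Weist [We1] answered Ringel's question for Schur roots. His paper also has a theorem on isotropic roots. Its proof starts from a canonical decomposition consisting of copies of one isotropic Schur root, so it covers the multiples of such roots. Wild quivers have further isotropic roots, whose canonical decomposition contains real summands (Example 4.1). Normal forms for certain isotropic Schur roots were found by Kinser and Weist [KW]. Constructions for some non-Schur roots are given in [We1], [We2] and [Wi].

Here we treat all isotropic roots, over $\mathbb C$. Every such root is conjugate under the Weyl group to an imaginary root of a Euclidean full subquiver $\Delta$. If $\Delta$ has $r+1$ vertices, then $A_\alpha(1)=r+1$. We prove the following, see Theorems 3.10 and 3.12:

- If $\Delta$ is of type $\tilde A_r$, then $t_\alpha\ge r+1$.
- If $\Delta$ is of type $\tilde D_r$ or $\tilde E_r$, then $t_\alpha\geq 3$. If moreover $\alpha$ is indivisible, then $t_\alpha\ge r-1$.

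We do not settle Ringel's question in general. Non-Schur roots with $\langle\alpha,\alpha\rangle<0$ are not treated, and in types $\tilde D$ and $\tilde E$ we fall short of Kinser's bound.

The obstacle is that reflections do not preserve tree modules (Example 4.2), so the tree modules of $\Delta$ cannot simply be transported. Instead of gluing smaller trees we use a homological criterion, Theorem 3.4. It can be checked on lifts to a deformed preprojective algebra, where reflections are equivalences. The lifting technique is due to Crawley-Boevey [CB1]. The nilpotency condition is a simultaneous version of the one defining Lusztig's variety [Lu]. The way we remove layers resembles the treatment of cyclic quivers in [DD]. We also use Belitskii's reduction of matrices [Se], whose links were counted in [XZ], and a lattice argument of Langton [La] and Ribet [Rb].

Section 2 collects what we quote. Section 3 develops the tools and proves the theorems. The last section contains two examples.

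## 2 Generalities

Let $Q$ be a finite quiver without oriented cycles. We write $R_\alpha$ for the space of representations of dimension $\alpha$ and $G_\alpha=\prod_i \mathrm{GL}_{\alpha_i}$. Thus $\dim G_\alpha-\dim R_\alpha=\langle\alpha,\alpha\rangle$. The symmetrised Euler form is denoted by $(\,,)$.

For representations $X,Y$ put
$$R(X,Y)=\bigoplus_{\rho:i\to j}\mathrm{Hom}_{\mathbb C}(X_i,Y_j),\qquad R^*(X,Y)=\bigoplus_{\rho:i\to j}\mathrm{Hom}_{\mathbb C}(X_j,Y_i).$$
The map $\gamma_{X,Y}:\bigoplus_i\mathrm{Hom}_{\mathbb C}(X_i,Y_i)\to R(X,Y)$, $g\mapsto Yg-gX$, has kernel $\mathrm{Hom}(X,Y)$ and cokernel $\mathrm{Ext}(X,Y)$. For $\xi\in R^*(X,Y)$ let
$$\mu_{X,Y}(\xi)_i=\sum_{\rho:h\to i}Y_\rho\xi_\rho-\sum_{\rho:i\to j}\xi_\rho X_\rho ,\qquad N(X,Y)=\ker\mu_{X,Y},\qquad N(X)=N(X,X).$$
Under the trace pairing, $N(X,Y)$ is the annihilator of $\mathrm{im}\,\gamma_{Y,X}$. Hence
$$N(X,Y)=\mathrm{Ext}(Y,X)^*\cong\mathrm{Hom}(\tau^{-1}X,Y).$$
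Elements of $N(X,Y)$ can be composed with morphisms on either side.

Let $\lambda\in\mathbb C^{Q_0}$. A *$\lambda$-lift* of $X$ is a pair $M=(X,\nabla)$ with $\nabla\in R^*(X,X)$ and $\mu_{X,X}(\nabla)_i=\lambda_i$ for all $i$. These pairs are the finite-dimensional modules over the deformed preprojective algebra $\Pi^\lambda=\Pi^\lambda(Q)$. We view them as representations of the double quiver, with $\nabla$ on the starred arrows. Those of dimension $\alpha$ form a variety $V_\lambda(\alpha)$. For $M=(X,\nabla)$ and $M'=(X',\nabla')$, the map
$$d_{M,M'}:\mathrm{Hom}(X,X')\to N(X,X'),\qquad \varphi\mapsto\varphi\nabla-\nabla'\varphi,$$
has kernel $\mathrm{Hom}(M,M')$.

**Theorem 2.1** ([CB1, Theorems 3.3 and 1.2]).

1. $X$ has a $\lambda$-lift if and only if $\lambda\cdot\underline{\dim}X'=0$ for every direct summand $X'$. The lifts then form an affine space under $N(X)$.
2. If $\Pi^\lambda$ has a simple module of dimension $\alpha$, then $V_\lambda(\alpha)$ is irreducible of dimension $\dim R_\alpha+1-\langle\alpha,\alpha\rangle$. It is smooth at the simple modules, and these are dense.

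If $X$ lifts, let $L_\lambda(X)\subseteq V_\lambda(\alpha)$ consist of all lifts of all points in the orbit of $X$. By the first part,
$$L_\lambda(X)\text{ is irreducible of dimension }\dim R_\alpha. \tag{1}$$

**Theorem 2.2** ([CH, Theorem 5.1 and its proof]). If $\lambda_i\ne0$, there is an equivalence from $\Pi^\lambda$-modules to $\Pi^{r_i\lambda}$-modules which acts on dimension vectors as $s_i$. Here $r_i\lambda\cdot s_i\beta=\lambda\cdot\beta$. It does not change the spaces and maps away from $i$. The composite of an arrow into $i$ with an arrow out of $i$ is unchanged, unless the two arrows are opposite, in which case it changes by $\pm\lambda_i\,\mathrm{id}$.

**Theorem 2.3** ([CH], see also [CB1], [CB2]). Let $\Delta$ be Euclidean with minimal imaginary root $\delta$, and let $\lambda\cdot\delta=0$.

1. The dimension vector of a simple $\Pi^\lambda(\Delta)$-module is $\delta$ or a simple root of one of the affine root systems formed by the real roots killed by $\lambda$. If $\lambda$ kills no real root, the finite-dimensional modules form a category equivalent to the modules of finite length on a smooth affine surface.
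2. Let $\lambda=0$ and let $K\subset \mathrm{SL}_2$ be the finite group attached to $\Delta$. There is a surjective morphism $\pi$ from the variety of modules of dimension $\delta$ to $\mathbb C^2/K$. It pulls a homogeneous invariant of degree $l$ back to a linear combination of traces of closed paths of length $l$. The modules over $0$ are nilpotent, and every other fibre is one isomorphism class of simple modules.

We call the image in $\mathbb C^2/K$ of a line through $0$ a *ray*. In types $\tilde D$ and $\tilde E$ the rays are parametrised by $\mathbb P^1/K\cong\mathbb P^1$. The stabiliser of a line is cyclic of order $2m$. We have $m=1$ except for three *special* rays.

## 3 Basic tools

### 3.1 Flags with a dense orbit

Fix a flag of $Q_0$-graded subspaces. Let $P\subseteq G_\alpha$ be its stabiliser and let $H\subseteq R_\alpha$ be the space of representations preserving it.

**Lemma 3.1.** If $\Omega=P\cdot X$ is open in $H$, then $X$ has a basis whose coefficient quiver is a forest.

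*Proof.* Choose a basis adapted to the flag, and let $B=T\ltimes U\subseteq P$ be the upper triangular group. Number the matrix coordinates $x_1,\dots,x_N$ of $H$ so that each $H_e=\{x_1=\dots=x_e=0\}$ is $B$-stable. For $y\in H/H_e$ let $S_y\subseteq H$ be the preimage of the orbit $By$. By induction on $e$ we construct $y\in H/H_e$ such that:

- the non-zero coordinates of $y$ form a forest on the set of basis vectors;
- the stabiliser of $y$ is $T_y\ltimes U_y$ with $T_y\subseteq T$ and $U_y\subseteq U$;
- $\Omega\cap S_y$ is non-empty and closed in $\Omega$.

For $e=0$ there is nothing to prove. Given $y$, its stabiliser acts on the affine line over $y$ in $H/H_{e+1}$. The group $U_y$ acts by translations. The torus $T_y$ acts by a character, which is non-trivial exactly when $x_{e+1}$ joins two different components of the forest.

If $U_y$ acts non-trivially, we take $(y,0)$. Then $S_{(y,0)}=S_y$.

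Suppose that $U_y$ acts trivially and the character is non-trivial. Then $S_y$ is the disjoint union of the closed subset $S_{(y,0)}$ and $S_{(y,1)}$. We take $(y,0)$ if $S_{(y,0)}$ meets $\Omega$, and $(y,1)$ otherwise. The three conditions persist.

In the remaining case the stabiliser acts trivially. Then $x_{e+1}$ extends from the fibre of $H$ over $y$ to a $B$-invariant regular function on $S_y$. It takes infinitely many values on $\Omega\cap S_y$, because $\Omega$ meets this fibre in a non-empty open set. On the other hand, its pull-back along $p\mapsto pX$ descends to a closed subvariety of the projective variety $B\backslash P$, so it takes finitely many values. Hence this case does not occur.

For $e=N$ we obtain a point of $\Omega$ whose coefficient quiver is a forest. ∎

### 3.2 τ-nilpotent representations

**Definition 3.2.** Let $\mathcal B(X)$ be the non-unital algebra of operators on $\bigoplus_iX_i$ generated by all $X_\rho$ and all $\xi_\rho$ with $\xi\in N(X)$. We call $X$ *τ-nilpotent* if $\mathcal B(X)$ is nilpotent.

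Let $X^1$ be the subrepresentation generated by the images of all $\xi\in N(X)$. Thus $N(X)=N(X,X^1)$.

**Lemma 3.3.** Put $Y=X^1$.

1. Every morphism $Y\to X$ has its image in $Y$.
2. If $\varepsilon\in R(X,X)$ vanishes on $Y$, then $\varepsilon=\gamma_{X,X}(g)$ for some $g$ which restricts to an endomorphism of $Y$.
3. $N(Y)$ is spanned by the elements $\xi|_Y\circ\psi$ with $\xi\in N(X)$ and $\psi\in\mathrm{End}(Y)$.
4. If $X\neq0$ is τ-nilpotent, then $Y\ne X$ and $Y$ is τ-nilpotent.

*Proof.* (1) If $\psi:Y\to X$ is a morphism and $\xi\in N(X,Y)$, then $\psi\xi\in N(X)$ has its image in $Y$. The images of the $\xi$ generate $Y$.

(2) The element $\varepsilon$ is annihilated by $N(X)$, so $\varepsilon=\gamma_{X,X}(g)$ for some $g$. Then $g|_Y$ is a morphism $Y\to X$, and (1) applies.

(3) Let $\varepsilon\in R(Y,Y)$ be annihilated by all these elements. We have to show $\varepsilon\in\mathrm{im}\,\gamma_{Y,Y}$. Since $N(X,Y)=\mathrm{Ext}(Y,X)^*$, we have $\psi\varepsilon\in\mathrm{im}\,\gamma_{Y,X}$ for all $\psi\in\mathrm{End}(Y)$. In particular $\varepsilon=\gamma_{Y,X}(g)$ for some $g$. Let $p:X\to W=X/Y$ be the projection. Then $\varphi=pg:Y\to W$ is a morphism.

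Take any $\eta\in R(W,X)$. By (2), $\eta p=\gamma_{X,X}(g')$ with $\psi=g'|_Y\in\mathrm{End}(Y)$. Now
$$\gamma_{Y,X}(g'g)=(Xg'-g'X)g+g'(Xg-gY)=\eta\varphi+\psi\varepsilon .$$
Hence $\eta\varphi\in\mathrm{im}\,\gamma_{Y,X}$, and $\sum_\rho\mathrm{tr}(\varphi\xi_\rho\eta_\rho)=0$ for all $\xi\in N(X,Y)$. As $\eta$ is arbitrary, $\varphi\xi=0$ for all $\xi$, and so $\varphi=0$. Thus $g$ maps into $Y$.

(4) We have $Y\subseteq\mathcal B(X)X\ne X$. Consider a product of $l$ operators of the form $Y_\rho$ or $(\xi\psi)_\rho$. Each $\psi$ commutes with the $Y_\rho$ and can be absorbed into the next $\xi$ on its right, because $\psi\xi\in N(X)$. The product is therefore an endomorphism of $Y$ followed by a product of $l$ generators of $\mathcal B(X)$. It vanishes for large $l$, and (3) gives the claim. ∎

**Theorem 3.4.** Every τ-nilpotent representation has a basis whose coefficient quiver is a forest. In particular, it is a tree module if it is indecomposable.

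*Proof.* Put $X^0=X$ and $X^{j+1}=(X^j)^1$. By Lemma 3.3 this flag reaches $0$, and $\mathrm{End}(X^j)$ preserves all $X^l$ with $l\geq j$. Let $P$ and $H$ belong to this flag. We show $H=\gamma_{X,X}(\mathrm{Lie}\,P)$ by induction on its length.

Let $\varepsilon\in H$. By induction there is $g\in\mathrm{Lie}\,P$ such that $\varepsilon-\gamma_{X,X}(g)$ vanishes on $X^1$. By Lemma 3.3(2) this difference equals $\gamma_{X,X}(g')$ with $g'|_{X^1}\in\mathrm{End}(X^1)$.Ahead of $X^1$ the flag imposes no condition, so $g'\in\mathrm{Lie}\,P$. Thus $P\cdot X$ is open in $H$, and Lemma 3.1 applies. ∎

**Proposition 3.5.** Suppose that $X$ has a $\lambda$-lift. Suppose also that, for every $n$, the modules in some dense subset of $L_\lambda(X^n)$ all have the same semisimplification. Then $X$ is τ-nilpotent.

*Proof.* Let $c$ be a non-trivial closed path in the double quiver. It contains $d\ge1$ starred arrows, since $Q$ has no oriented cycles. The trace of $c$ is constant on the lifts $(X^n,\nabla+s\xi)$, where $\xi\in N(X^n)=N(X)\otimes M_n(\mathbb C)$. The coefficient of $s^d$ gives $\mathrm{tr}\,c(X^n,\xi)=0$. The same holds for the powers of $c$, so $c(X^n,\xi)$ is nilpotent.

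Take $n=d$ and $\xi=\sum_{j\in\mathbb Z/d}\xi_j\otimes E_{j,j+1}$ with arbitrary $\xi_j\in N(X)$. Then $c(X^n,\xi)$ is block diagonal. One of its blocks is the product obtained from $c$ by inserting $\xi_1,\dots,\xi_d$ at the successive starred arrows. This product is nilpotent and so has trace zero. Products along paths which are not closed have trace zero as well. Thus the trace vanishes on $\mathcal B(X)$, which is therefore nilpotent. ∎

For type $\tilde A$ we shall need the following consequence.

**Corollary 3.6.** The indecomposable representation $X$ of a real root $\beta$ is a tree module.

*Proof.* Choose $\lambda$ whose kernel in $\mathbb ZQ_0$ is $\mathbb Z\beta$. Theorem 2.2 applies to each step of a descending sequence of reflections from $\beta$ to a simple root. It identifies the $\Pi^\lambda$-modules with modules supported at one vertex. Hence there is only one module of dimension $n\beta$ for each $n$. Now apply Proposition 3.5 and Theorem 3.4. ∎

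### 3.3 Indecomposables of an indivisible isotropic root

Let $\alpha_0$ be an indivisible isotropic root. By [Ka, Proposition 5.7] we have $\alpha_0=w\delta$, where $\delta$ belongs to a Euclidean full subquiver $\Delta$. We can take $w=s_{i_l}\cdots s_{i_1}$ with each reflection increasing the vector. In this subsection $\Delta$ is of type $\tilde D$ or $\tilde E$.

Call $\lambda\in\alpha_0^\perp$ *admissible* if its kernel in $\mathbb ZQ_0$ is contained in $w\mathbb Z\Delta_0$. Call it *generic* if the kernel is $\mathbb Z\alpha_0$. We also fix a weight $\lambda_0$ whose kernel is exactly $w\mathbb Z\Delta_0$.

Let $\lambda$ be admissible and define $\lambda'$ by $\lambda'\cdot\beta=\lambda\cdot w\beta$. The root $\beta_j=s_{i_1}\cdots s_{i_{j-1}}e_{i_j}$ satisfies $(\delta,\beta_j)<0$. So it is not supported on $\Delta$, and $\lambda'\cdot\beta_j\neq0$. Hence Theorem 2.2 applies at each step. Every $\Pi^{\lambda'}(Q)$-module has its dimension vector in the kernel of $\lambda'$ and is thus supported on $\Delta$. We obtain an equivalence
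$$F:\mathrm{mod}\,\Pi^\lambda(Q)\longrightarrow\mathrm{mod}\,\Pi^{\lambda'}(\Delta).$$
For $\lambda=\lambda_0$ the target is $\mathrm{mod}\,\Pi^0(\Delta)$, and we write $\pi(M)$ for $\pi(FM)$.

By Theorem 2.2, the trace of a closed path of $\Delta$ on $FM$ is a linear combination of traces on $M$ of closed paths of $\Delta$ which are no longer. Since $\Delta$ is a tree, a closed path of length $2d$ has $d$ starred arrows. It follows that $\pi$ is a morphism on $V_{\lambda_0}(\alpha_0)$, and that
$$\deg_u f\big(\pi(X,\nabla+u\xi)\big)\le d \tag{2}$$
for every $\xi\in N(X)$ and every homogeneous invariant $f$ of degree $2d$.

**Lemma 3.7.** All $\lambda_0$-lifts of a representation $X$ of dimension $\alpha_0$ are mapped by $\pi$ into one ray.

*Proof.* Any two lifts lie on a line, so it suffices to consider the curve $u\mapsto\pi(X,\nabla+u\xi)$. Lift it to a multivalued algebraic function $v(u)\in\mathbb C^2$. The branches differ by elements of $K\subset\mathrm{SL}_2$. Hence $\omega=\det(v,dv/du)$ is a rational function.

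If $v=\sum_a v_az^a$ is a Puiseux expansion in $z=u-u_0$, or in $z=u$ near infinity, then
$$\omega=\sum_{a<b}(b-a)\det(v_a,v_b)\,z^{a+b-1}.$$
At a finite point the exponents of $v$ are non-negative. Those of $\omega$ then exceed $-1$, so there is no pole. At infinity the exponents of $v$ are at most $1/2$ by (2), so $\omega$ tends to $0$. Thus $\omega=0$, and $v$ stays on a line through the origin. ∎

We call $X$ *contracted* if $\pi$ sends all its $\lambda_0$-lifts to $0$. Our next aim is to find contracted indecomposables.

For generic $\lambda$, a representation of dimension $\alpha_0$ lifts if and only if it is indecomposable, and all lifts are simple. So $V_\lambda(\alpha_0)$ is smooth and irreducible of dimension $\dim R_{\alpha_0}+1$. Hence the closure $Z$ of the set of indecomposables in $R_{\alpha_0}$ is irreducible.

Let $e$ be the minimum of $\dim\mathrm{End}(X)=\dim N(X)$ on $Z$, and let $Z^\circ$ be the open set where it is attained. Then $\dim Z=\dim R_{\alpha_0}+1-e$, so the orbits in $Z^\circ$ have codimension one.

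On $Z^\circ$ the linear equations for a lift have constant rank. For every $\lambda\in\alpha_0^\perp$ they are solvable on a dense subset, hence on all of $Z^\circ$. So the lifts form an affine bundle over $Z^\circ$. Taking $\lambda$ generic, we see that $Z^\circ$ is smooth and consists of indecomposables. The annihilator $N^0(X)$ of $T_XZ^\circ$ is a hyperplane in $N(X)$.

**Lemma 3.8.** Let $\lambda$ be generic or equal to $\lambda_0$. Let $(X,\nabla)$ be a lift of $X\in Z^\circ$ and let $\xi\in N(X)\setminus N^0(X)$. Put $M(u)=(X,\nabla+u\xi)$. Then:

1. $\mathrm{End}(M(u))=\mathbb C$ and $\mathrm{im}\,d_{M(u),M(u)}=N^0(X)$.
2. Every lift of $X$ is isomorphic to exactly one $M(u)$.
3. $\mathrm{Hom}(M(u),M(u'))=0$ for $u\ne u'$.

*Proof.* For the moment let $\lambda\in\alpha_0^\perp$ be arbitrary. A lift $M$ extends along every arc $X(t)$ in $Z^\circ$. Differentiate the defining equation of the lift and pair it with $\varphi\in\mathrm{End}(X)$. This shows that $\varphi\nabla-\nabla\varphi$ annihilates $X'(0)$. So $d_{M,M}$ induces a map
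$$\mathrm{End}(X)/\mathbb C\to N^0(X)$$
between spaces of dimension $e-1$. Its determinant $D$ is a section of a line bundle on the variety of all triples $(X,\lambda,\nabla)$. This variety is an affine bundle over $Z^\circ\times\alpha_0^\perp$.

For generic $\lambda$ all lifts are simple and $D$ has no zero. So no component of the divisor of $D$ dominates $\alpha_0^\perp$, and this divisor is a union of entire fibres over $\alpha_0^\perp$. The fibre over $\lambda_0$ has dimension $\dim R_{\alpha_0}+1$. It is therefore dense in $V_{\lambda_0}(\alpha_0)$ and contains a simple module, by Theorems 2.1 and 2.3. Hence $D$ has no zero on it. This proves (1).

The group $\mathrm{Aut}(X)/\mathbb C^*$ is unipotent, so its orbits on the space of lifts are closed. By (1) their tangent space is $N^0(X)$ everywhere. They are therefore the cosets of $N^0(X)$, which proves (2).

For (3), fix $X$ and choose $\nabla$ linearly in $\lambda\in\alpha_0^\perp$. We have $d_{M(u),M(u')}(\mathrm{id})=(u-u')\xi$. Hence
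$$\det d_{M(u),M(u')}=(u-u')D_1(\lambda,u,u')$$
for a polynomial $D_1$ which equals $D$ at $u=u'$, up to a non-zero constant. For generic $\lambda$ the $M(u)$ are pairwise non-isomorphic simple modules, so $D_1$ has no zero in $(u,u')$. It follows that $D_1$ depends only on $\lambda$. Thus it does not vanish at $\lambda_0$ either. ∎

**Proposition 3.9.** The general point of $Z^\circ$ is not contracted, but $Z^\circ$ contains at least three pairwise non-isomorphic contracted representations.

*Proof.* Take $\lambda=\lambda_0$ and consider the curve $c_X(u)=\pi(M(u))$ for $X\in Z^\circ$. By Lemma 3.8 and Theorem 2.3, it takes each non-zero value at most once. So either $X$ is contracted, or $c_X$ is a birational parametrisation of a ray.

In the second case let the corresponding line have coordinate $v$ and a stabiliser of order $2m$. Then $v^{2m}$ is a polynomial of degree one in $u$. An invariant $f$ of degree $2d$ which does not vanish on the ray therefore gives a polynomial $f\circ c_X$ of degree exactly $d/m$.

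The lifts of $Z^\circ$ are dense in $V_{\lambda_0}(\alpha_0)$ and $\pi$ is surjective. So a general $X$ is not contracted and has $m=1$. For such $X$, every $f\circ c_X$ is the $d$-th power of a polynomial of degree at most one. This condition is closed, and locally $\nabla$ and $\xi$ can be chosen to depend regularly on $X$. So it holds for all $X\in Z^\circ$. In particular $f\circ c_X$ never has degree strictly between $0$ and $d$. We conclude that no $c_X$ parametrises a special ray.

Sending a non-contracted $X$ to its ray defines a dominant invariant rational map $h:Z^\circ\dashrightarrow\mathbb P^1$. Its indeterminacy locus is a union of orbits and has codimension at least two, so it is empty. The fibres of $h$ over the three special rays consist of contracted representations. It remains to show that $h$ is surjective.

Let $\bar Z\subseteq Z\times\mathbb P^1$ be the closure of the graph of $h$. It contains $\{0\}\times\mathbb P^1$, because $0$ lies in every orbit closure. Let $a\in\mathbb P^1$ and let $\Sigma$ be a component of the fibre $\bar Z_a$. Then $\dim\Sigma=\dim Z-1$. Take $X\in\Sigma$ lying on no other component and having maximal orbit dimension in $\Sigma$. We claim that $X$ is indecomposable.

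Suppose $X=Y\oplus W$ with $Y,W\neq0$. Choose $X(t)$ over $\mathbb C[[t]]$ with $X(0)=X$, with generic point in $Z^\circ$, and with $h(X(t))\to a$. The block of $X(t)$ from $W$ to $Y$ is $t^nb(t)$ for some $n\ge1$. If $b(0)$ is trivial in $\mathrm{Ext}(W,Y)$, a base change congruent to $1$ modulo $t^n$ increases $n$. If this can be repeated forever, then $W$ lifts to a subrepresentation of $X(t)$. The same holds with $Y$ and $W$ exchanged. They cannot both lift, since $X(t)$ is indecomposable over $\mathbb C((t))$.

So we may assume that $b(0)$ is non-trivial. Rescaling $Y$ by $t^{-n}$ gives an arc whose limit $X'\in\bar Z_a$ is a non-split extension of $W$ by $Y$. Then $X$ is a proper degeneration of $X'$. Any component containing $X'$ contains $X$, so $X'\in\Sigma$. This contradicts the choice of $X$ and proves the claim.

Thus the general point $X$ of $\Sigma$ lifts for generic $\lambda$. These lifts form a non-dense subset of $V_\lambda(\alpha_0)$ of dimension $\dim Z-1+\dim\mathrm{End}(X)$. As $\dim V_\lambda(\alpha_0)=\dim Z+e$, we get $\dim\mathrm{End}(X)\le e$. Hence $X\in Z^\circ$ and $h(X)=a$. ∎

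### 3.4 Trees of isotropic roots

**Theorem 3.10.** Let $\alpha=w(k\delta)$ be an isotropic root, where $\delta$ belongs to the Euclidean full subquiver $\Delta$. If $\Delta$ is of type $\tilde A_r$, then $t_\alpha\ge r+1$. Otherwise $t_\alpha\ge3$. In particular, every isotropic root has more than one indecomposable tree module.

*Proof.* *Type $\tilde A_r$.* In the universal cover $\tilde Q$, the preimage of $\Delta$ contains an infinite line. Its intervals with $k(r+1)$ vertices are real roots lying over $k\delta$. They form $r+1$ classes under covering transformations.

As in [We2, Section 2], lift each $s_i$ to the product of the commuting reflections at the vertices over $i$. These lifts commute with covering transformations. Applying the lift of $w$, we obtain $r+1$ inequivalent real roots of $\tilde Q$ lying over $\alpha$. Their indecomposables are tree modules by Corollary 3.6. The push-down functor preserves tree modules and indecomposability, and it identifies indecomposables only if they are translates; see [Ga, Lemma 3.5] and [Ki, Section 3.1].

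*Types $\tilde D$ and $\tilde E$.* Let $\alpha_0=w\delta$ and let $X\in Z^\circ$ be contracted. Choose an arc $X(t)$ in $Z^\circ$ over $\mathbb C[[t]]$ with $X(0)=X$ which is transversal to the orbit. For a nilpotent $n\times n$ matrix $T$, substitution gives a representation $X(T)$ of dimension $n\alpha_0$. Let $J$ be the nilpotent Jordan block of size $k$. We show that $X(J)$ is τ-nilpotent and indecomposable, and that it determines $X$. The claim then follows from Theorem 3.4 and Proposition 3.9.

Let $\lambda$ be generic or equal to $\lambda_0$. Choose a lift $\nabla(t)$ along the arc, and $\xi(t)\in N(X(t))$ with $\xi(0)\notin N^0(X)$. For $U$ commuting with $T$ put
$$\Phi(T,U)=\big(X(T),\ \nabla(T)+\xi(T)U\big).$$
This is an exact functor from $\mathbb C[[t]][u]$-modules with $t$ acting nilpotently, of finite dimension, to $\Pi^\lambda$-modules. It sends the simple objects to the modules $M(u)$.

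By Lemma 3.8, $\Phi$ is bijective on homomorphisms between simple objects. It is also injective on their extension groups. Indeed, different simple objects have no extensions. If the self-extension $a\partial_t+b\partial_u$ is sent to zero, then $a=0$ by transversality, and then $b=0$ since $\xi(0)\notin\mathrm{im}\,d_{M(u),M(u)}$. Induction on the length, using the five lemma, now shows that $\Phi$ is fully faithful.

Let $C(T)$ be the centraliser algebra of $T$, and consider
$$G_{n\alpha_0}\times C(T)\to L_\lambda(X(T)),\qquad (g,U)\mapsto g\cdot\Phi(T,U).$$
By full faithfulness its non-empty fibres are copies of the unit group of $C(T)$. So its image has dimension $\dim G_{n\alpha_0}=\dim R_{n\alpha_0}$. By (1),
$$\text{the modules isomorphic to some }\Phi(T,U)\text{ are dense in }L_\lambda(X(T)). \tag{3}$$

First take $\lambda=\lambda_0$. Since $X$ is contracted, every $F\Phi(T,U)$ is nilpotent. So the semisimplification of $\Phi(T,U)$ depends only on its dimension vector. Apply (3) to direct sums of copies of $J$. Proposition 3.5 shows that $X(J)$ is τ-nilpotent.

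Now take $\lambda$ generic, so that the $M(u)$ are simple. We need two observations.

*Every lift of $X(J)$ has all its composition factors among the $M(u)$.* Some closed path has non-constant trace on $M(u)$, so it has an unbounded eigenvalue as $u\to\infty$. Therefore the map $(u_1,\dots,u_k)\mapsto\bigoplus_j M(u_j)$ to the affine variety of semisimple modules is proper. Its image is closed, and the assertion follows from (3).

*Every module with such composition factors lies in the essential image of $\Phi$.* By Theorem 2.3(1) we may work at one point of a smooth surface. There $\Phi$ is a fully faithful exact functor between the finite length modules over two regular local rings $(O,\mathfrak m)$ and $(O',\mathfrak m')$ of dimension two. It sends the simple module to the simple module. Thus $\Phi(O/\mathfrak m^n)$ is cyclic, is killed by $\mathfrak m'^n$, and has the length of $O'/\mathfrak m'^n$. So it is isomorphic to $O'/\mathfrak m'^n$. Taking cokernels gives all modules of finite length.

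Suppose that $X(J)=X'\oplus X''$ with non-zero summands. Both lift by Theorem 2.1. By the two observations their lifts are of the form $\Phi(T',U')$ and $\Phi(T'',U'')$. Hence $X(J)\cong X(T'\oplus T'')$. By (3), the modules $\Phi(J,U)$ and the modules $\Phi(T'\oplus T'',U)$ give two dense constructible subsets of the same irreducible variety. They meet, so $J$ is conjugate to $T'\oplus T''$. This is absurd, and $X(J)$ is indecomposable.

Finally, $X$ is the underlying representation of any composition factor of any generic lift of $X(J)$. So $X(J)$ determines $X$. ∎

### 3.5 Tree modules of indivisible isotropic roots

We return to the setting of Section 3.3, where $\Delta$ has $r+1$ vertices. We now consider all indecomposables, including those outside $Z^\circ$.

**Lemma 3.11.** Every $\lambda_0$-lift $M$ of an indecomposable $X$ of dimension $\alpha_0$ satisfies $\mathrm{End}(M)=\mathbb C$.

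*Proof.* The pairs $(\lambda,\nabla)$ for which $(X,\nabla)$ is a $\lambda$-lift form a vector space surjecting onto $\alpha_0^\perp$. The lifts with non-scalar endomorphisms are those where the map $\mathrm{End}(X)/\mathbb C\to N(X)$ induced by $d$ is not injective. The target has dimension one more than the source. So every component of this locus has codimension at most two.

Suppose that a component contains a point over $\lambda_0$. Its image in $\alpha_0^\perp$ has codimension at most two. Take a very general point $(\lambda,\nabla)$ of the component. Then the kernel of $\lambda$ in $\mathbb ZQ_0$ has rank at most three and is contained in that of $\lambda_0$. So $\lambda$ is admissible. The real roots of $\Delta$ killed by $\lambda'$ form a system which is empty or of type $\tilde A_1$, $\tilde A_1\times\tilde A_1$ or $\tilde A_2$.

By Theorem 2.3(1), a module of dimension $\delta$ then has pairwise non-isomorphic composition factors. Such a module has no non-zero endomorphism of square zero. The lift $(X,\nabla)$ is indecomposable, so its endomorphism ring is $\mathbb C$. This is a contradiction. ∎

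**Theorem 3.12.** Let $\alpha_0$ be an indivisible isotropic root of type $\tilde D_r$ or $\tilde E_r$.

1. Every contracted indecomposable of dimension $\alpha_0$ is a tree module.
2. Assigning to each remaining indecomposable its ray is an injection from their isomorphism classes into $\mathbb P^1$.
3. We have $t_{\alpha_0}\ge r-1=A_{\alpha_0}(1)-2$.

*Proof.* Let $X$ be indecomposable with a $\lambda_0$-lift $M=(X,\nabla)$. By Lemma 3.11, $d_{M,M}$ has corank one. Choose $\xi\in N(X)$ outside its image and put $M(u)=(X,\nabla+u\xi)$. Since $d_{M,M(u)}(\mathrm{id})=-u\xi$, the determinant of $d_{M,M(u)}$ has a simple zero at $u=0$. Hence $d_{M,M'}$ is bijective for two general lifts $M,M'$ of $X$.

(1) Let $M_1,\dots,M_n$ be general lifts of $X$. Consider the map which forms the direct sum of $n$ lifts and conjugates it by an element of $\mathrm{Aut}(X^n)$. At $\bigoplus_j M_j$, the image of its differential contains the diagonal blocks of $N(X^n)$. It also contains the other blocks, because the $d_{M_i,M_j}$ with $i\neq j$ are bijective. So direct sums of lifts of $X$ are dense in $L_{\lambda_0}(X^n)$. If $X$ is contracted, they all have the same semisimplification. Now apply Proposition 3.5 and Theorem 3.4.

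(2) If $X$ is not contracted, its lifts are mapped into a unique ray by Lemma 3.7. They are not all isomorphic, so $\pi$ is not constant on them. Hence their image is the whole ray. A non-zero point of the ray determines a simple module, and therefore determines $X$.

(3) Let $\lambda$ be generic and $S=V_\lambda(\alpha_0)/G_{\alpha_0}$. This surface has Euler characteristic $A_{\alpha_0}(1)=r+1$, by [CV]. It is the disjoint union of the sets $S_X$ of classes of lifts of the indecomposables $X$. Each $S_X$ is the image of an affine space under a map whose fibres are orbits of a unipotent group. So $\chi(S_X)=1$.

By Proposition 3.9, the $\lambda$-lifts of the contracted indecomposables lie in a proper closed subset of $V_\lambda(\alpha_0)$. By (1) in Section 2, there are only finitely many such isomorphism classes, say $c$. The other sets $S_X$ are the fibres of a constructible map onto a subset $I\subseteq\mathbb P^1$, which is cofinite. Hence
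$$r+1=c+\chi(I)\le c+2 .$$
The first part gives $t_{\alpha_0}\ge c\ge r-1$. ∎

## 4 Examples

**Example 4.1.** Consider the 5-subspace quiver and $\alpha=(4;3,1,1,1,2)$. Reflecting at the first source, the sink and the fifth source gives $\delta=(2;1,1,1,1,0)$. So $\alpha$ is an indivisible isotropic root of type $\tilde D_4$.

Take subspaces $U_1,\dots,U_5\subseteq\mathbb C^4$ of the given dimensions. There is a non-zero vector $v\in U_1\cap U_5$, and there is a non-zero linear form $\varphi$ vanishing on $U_2+U_3+U_4$. The map $x\mapsto\varphi(x)v$ is a non-scalar endomorphism. Thus $\alpha$ is not a Schur root and, being indivisible, not a multiple of one. The argument for isotropic roots in [We1] does not apply to it. By Theorem 3.10, every vector in the Weyl group orbit of a positive multiple of $\alpha$ has at least three indecomposable tree modules.

**Example 4.2.** Consider the 6-subspace quiver. Let $\mathbb C^4$ have the basis $b_0,\dots,b_3$, and take the six lines spanned by $b_0+b_i$ and $b_i$ for $i=1,2,3$. The coefficient quiver is a tree with ten vertices.

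The reflection functor at the sink yields the plane $\{a_1+a_2+a_3=0\}\subseteq\mathbb C^3$ with the six linear forms $\pm a_i$. This representation is indecomposable, hence so is the original one. In any basis of the plane, at least one of the three forms $a_i$ has two non-zero coordinates. So every coefficient quiver has at least eight arrows on eight vertices. The reflection of an indecomposable tree module therefore need not be a tree module, even at a sink.
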